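\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Volume preserving flow by functions of the Gauss curvature]{Volume preserving flow of convex bodies in hyperbolic space by increasing functions of the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume preserving flow in $\HH$ with speed $f(K)$, where $K$ is the Gauss curvature and $f$ is smooth on $(0,\infty)$ with $f'>0$. When $n\geq 3$ and $f$ is bounded below, we exclude certain oscillations of $f$ at $K=0$; no other structure is assumed. We prove that every smooth closed convex hypersurface flows to a geodesic sphere if and only if $f$ is unbounded above. In that case the flow can be started from an arbitrary convex body, is smooth with positive principal curvatures for all $t>0$, and converges exponentially. This strengthens a theorem of Wei, Yang and Zhou. The main estimate is the bound $|f(K)|\leq C(1+1/t)$, which holds whenever $f'>0$.
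\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq1$, and let $M_t=X(M^n,t)$ be closed hypersurfaces in $\HH$ which bound domains $\Omega_t$, with outer unit normal $\nu$ and Gauss curvature $K$. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=\big(\phi(t)-f(K)\big)\nu,\qquad \phi(t)=\frac{1}{|M_t|}\int_{M_t}f(K)\,d\mu_t,
\end{equation}
along which the volume $|\Omega_t|$ is constant. Throughout, $f:(0,\infty)\to\mathbb{R}$ is smooth and $f'>0$. Its limits $f(0+)$ and $f(\infty)$ may be infinite. We write $s^{\pm}=\max\{\pm s,0\}$. Our only structural hypothesis is the following.

\begin{assu}\label{ass}
At least one of the following holds:
\begin{enumerate}
\item\label{a1} $n\leq 2$;
\item\label{a2} $f(0+)=-\infty$;
\item\label{a3} $\displaystyle\int_0^1\frac{\big(xf''(x)+f'(x)\big)^-}{(xf'(x))^2}\,dx<\infty$.
\end{enumerate}
\end{assu}

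\begin{rem}
The assumption depends only on the germ of $f$ at $0$, and it can fail only if $xf''+f'=(xf')'$ changes sign infinitely often as $x\to0$. Indeed, if $(xf')'\geq0$ near $0$, then \eqref{a3} holds. If $(xf')'\leq0$ near $0$, then $f'\geq c/x$ there for some $c>0$, and \eqref{a2} holds.
\end{rem}

\begin{defn}
A convex body is a compact, geodesically convex set with nonempty interior. A smooth closed hypersurface is convex if it bounds a convex body and its principal curvatures $\kappa_i$ are all positive.
\end{defn}

Our first result gives existence and convergence from an arbitrary convex body.

\begin{thm}\label{main}
Let $f$ satisfy Assumption \ref{ass} and $f(\infty)=\infty$, and let $\Omega_0\subset\HH$ be a convex body. There is a Hausdorff continuous family of convex bodies $\Omega_t$, $t\in[0,\infty)$, of volume $|\Omega_0|$, whose boundaries $M_t$ form a smooth convex solution of \eqref{flow} for $t>0$. As $t\to\infty$, $M_t$ converges to a geodesic sphere, exponentially in every $C^k$ norm. Moreover:
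\begin{itemize}
\item[(i)] For each $t_*>0$ we have $C^{-1}\leq\kappa_i\leq C$ for all $t\geq t_*$, where $C$ depends only on $n$, $f$, $t_*$, a lower bound for $|\Omega_0|$ and an upper bound for $\diam\Omega_0$.
\item[(ii)] If $M_0=\partial\Omega_0$ is smooth and convex, then $M_t$ is smooth up to $t=0$ and is the unique smooth solution starting from $M_0$.
\end{itemize}
\end{thm}

The second result shows that the condition at infinity is necessary for every $f$.

\begin{thm}\label{sharp}
Suppose that $f(\infty)<\infty$. For every $\tau>0$ there is a smooth convex $M_0$ for which the maximal smooth convex solution of \eqref{flow} is defined on $[0,T)$ with $T\leq\tau$. If Assumption \ref{ass} holds, then $K$ is unbounded on $[0,T)$.
\end{thm}

Thus, under Assumption \ref{ass}, \emph{the flow takes every smooth convex hypersurface to a sphere if and only if $f(\infty)=\infty$}. In $\mathbb{H}^2$ and $\mathbb{H}^3$ this settles the question for all smooth $f$ with $f'>0$.

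The study of such flows in higher dimensions began with Huisken's theorem \cite{Hui} on the volume preserving mean curvature flow in $\mathbb{R}^{n+1}$. Powers of the $k$th mean curvature were treated by Andrews and Wei \cite{AW21}, and nonhomogeneous functions of the mean curvature by Bertini and Sinestrari \cite{BS}. In $\HH$, convergence was first obtained under $h$-convexity, that is $\kappa_i\geq1$; see \cite{CM,BP,AW18}. Andrews, Chen and Wei \cite{ACW} relaxed this to positive sectional curvature. Merely convex initial data were handled for $f(K)=K^\alpha$ in \cite{WY,WYZ1}. A shifted version of that flow for strictly $h$-convex data was recently studied by Zhang \cite{Z}.

The closest earlier result is that of Wei, Yang and Zhou \cite{WYZ2}. They proved convergence of \eqref{flow} for smooth convex $M_0$ when $f$ is continuous on $[0,\infty)$, positive on $(0,\infty)$, unbounded, and satisfies
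\begin{equation}\label{old}
f(x)\leq\Theta xf'(x),\qquad xf''(x)+f'(x)\geq0\qquad\text{for all }x>0
\end{equation}
with a constant $\Theta$. (They state this for $f\in C^2$. We take $f$ smooth because we speak of smooth solutions; the estimates of \S\ref{sec3} involve only two derivatives of $f$.) Theorem \ref{main} removes the first inequality in \eqref{old}, the positivity of $f$ and its continuity at $0$. Of the second inequality it keeps only a weak form near $x=0$, and that only when $n\geq3$ and $f(0+)$ is finite. New examples in every dimension include
\[
\log x,\qquad \log(1+x),\qquad \log\log(e+x),\qquad 2x+\sin x,\qquad x^\alpha-x^{-\beta}\quad(\alpha,\beta>0).
\]
The theorem also removes all regularity and strict convexity of the initial body. To our knowledge this, and estimate (i), are new even for $f(K)=K$. By contrast, flat sides can persist under the contracting Gauss curvature flow in $\mathbb{R}^3$ \cite{Ham}.

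As for Theorem \ref{sharp}, blow-up is known for certain nonlocal inverse curvature flows of convex plane curves; see the discussion in \cite{GP}. In $\mathbb{H}^2$, Liu and Wei \cite{LW} show that the flows by negative powers of the curvature continue as long as the curvature stays bounded.

The proof in \cite{WYZ2} first bounds the principal curvatures from below and then bounds $K$ from above, with constants that depend on time. We reverse the order and obtain constants that are uniform for large time. The speed is bounded on both sides by a variant of Tso's method \cite{Tso} with two new denominators. For the upper bound, we subtract from the support function a large multiple of the distance to a slightly smaller convex body. This reverses the sign of the term which is controlled in \cite{WYZ2} by $f\leq\Theta xf'$. For the lower bound, we use the support functions about all centres of small inscribed balls at once. Their minimum is almost constant on most of $M_t$, and this allows a comparison with $\phi(t)$.

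The curvature estimate then comes from the function
\[
\log\sum_i\kappa_i^{-1}+\zeta(f(K))+N(\cosh\rho-u)+\log(t-t_0),
\]
where $\rho$ and $u$ are the radial and support functions. Adding a convex function $\zeta$ of the speed to make up for a lack of concavity is an idea used by Picard and Zhang \cite{PZ} for complex Monge--Amp\`ere flows. A combination of $\cosh\rho$ and $u$ also occurs in the test function of \cite{Z}. As in \cite{WYZ1,WYZ2}, we use the monotonicity of the quermassintegral $\mathcal{A}_{n-1}$, but curvature measures and Alexandrov reflection are no longer needed.

\begin{rem}
We do not know whether Assumption \ref{ass} can be omitted when $n\geq3$. Uniqueness is not claimed for initial bodies other than those in (ii).
\end{rem}

The plan of the paper is as follows. Section \ref{sec2} contains facts on convex bodies, evolution equations and quermassintegrals. The estimates for the speed and the curvatures are proved in \S\ref{sec3}. We construct the solution in \S\ref{sec4} and prove its convergence in \S\ref{sec5}. Theorem \ref{sharp} is proved in \S\ref{sec6}.

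\section{Preliminaries}\label{sec2}

\subsection{Hyperbolic space}
We write $\rho_p=d(p,\cdot)$, $B_s(p)=\{\rho_p\leq s\}$ and $N_s(E)=\{d(\cdot,E)\leq s\}$, and $d_{\mathcal H}$ for the Hausdorff distance. The nearest point projection onto a convex body $E$ is $1$-Lipschitz. The function $d(\cdot,E)$ is convex, and it is smooth outside $E$ if $\partial E$ is smooth. For a convex body $\Omega$,
\begin{equation}\label{cancel}
B_{s+\varepsilon}(p)\subset N_\varepsilon(\Omega)\quad\Longrightarrow\quad B_s(p)\subset\Omega,
\end{equation}
since a point of $B_s(p)\setminus\Omega$ could be moved a further distance $\varepsilon$ away from $\Omega$.

If $\partial\Omega$ is smooth and $p\in\Omega$, the support function $u_p=\sinh\rho_p\langle\partial_{\rho_p},\nu\rangle$ is the hyperbolic sine of the distance from $p$ to the tangent hyperplane. Hence
\begin{equation}\label{ulow}
B_s(p)\subset\Omega\quad\Longrightarrow\quad u_p\geq\sinh s\quad\text{on }\partial\Omega.
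\end{equation}

In the Klein model, hyperbolic and Euclidean convexity agree. The two second fundamental forms of a hypersurface differ by a smooth positive factor depending only on the point and the normal, and the same holds for the two Gauss curvatures \cite[\S3]{WYZ1}. In particular, Blaschke's selection theorem holds in $\HH$, and every convex body is a Hausdorff limit of bodies with smooth convex boundary; see \cite{Sch} for the Euclidean statements.

\begin{lem}\label{geom}
Given $V,D>0$, there are $r,\delta_0\in(0,1)$ and $\Lambda,C\geq1$, depending only on $n,V,D$, such that the following holds for every convex body $\Omega$ with smooth boundary $M$, $|\Omega|\geq V$ and $\diam\Omega\leq D$, and for every $\delta\in(0,\delta_0]$.
\begin{itemize}
\item[(i)] $\Omega$ contains a ball $B_{2r}(o)$, and $C^{-1}\leq|M|\leq C$.
\item[(ii)] There is a convex body $E$ with smooth boundary such that $N_{2\delta}(E)\subset\Omega\subset N_{\Lambda\delta}(E)$.
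\item[(iii)] The set $G_\delta$ of points of $M$ which lie on a ball of radius $\delta$ contained in $\Omega$ satisfies $|G_\delta|\geq(1-C\delta)|M|$.
\end{itemize}
\end{lem}
\begin{proof}
In a Klein model centred at a point of $\Omega$, the Euclidean and hyperbolic metrics are uniformly equivalent on $\Omega$. So (i) follows from the Euclidean case.

Now centre the model at $o$. Put $\theta=2\delta/\tanh 2r$, which is at most $1/2$ if $\delta_0$ is small, and $E=(1-\theta)\Omega$. The Euclidean ball of radius $\tanh2r$ lies in $\Omega$, and hyperbolic distances dominate Euclidean ones. Hence $N_{2\delta}(E)\subset E+\theta\Omega=\Omega$. The dilation moves points of $\Omega$ by $O(\delta)$ and changes hyperbolic lengths by a factor $1+O(\delta)$. This proves (ii), and also $|\partial E|\geq(1-C\delta)|M|$.

Let $\Sigma=\{p\in\Omega:d(p,M)=\delta\}$. Every outer normal ray of $E$ meets $\Sigma$, so projection onto $E$ gives $\mathcal{H}^n(\Sigma)\geq|\partial E|$. The map $x\mapsto\exp_x(-\delta\nu)$ sends $G_\delta$ onto $\Sigma$. On $G_\delta$ we have $0\leq\kappa_i\leq\coth\delta$, so its Jacobian $\prod_i(\cosh\delta-\kappa_i\sinh\delta)$ lies in $[0,\cosh^n\delta]$. Thus $|G_\delta|\cosh^n\delta\geq|\partial E|$, which gives (iii).
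\end{proof}
Part (iii) is a hyperbolic version of a rolling lemma of Sch\"utt and Werner \cite{SW}.

\subsection{Evolution equations}
For smooth convex $M_0$, the flow \eqref{flow} is parabolic and has a unique smooth convex solution on a maximal interval $[0,T)$; see \cite{Mc,WYZ2}. Let $(b^{ij})$ be the inverse of the second fundamental form $(h_{ij})$, and put
\[
b_i=\kappa_i^{-1},\qquad \bb=\sum_ib_i,\qquad |b|^2=\sum_ib_i^2,\qquad H=\sum_i\kappa_i,\qquad y=\log K.
\]
Let $a(x)=xf'(x)>0$. On $M_t$, the functions $f$, $a$ and $a'$ are evaluated at $K$. We set
\[
\psi=\phi-f,\qquad \LL=\partial_t-a\,b^{ij}\nabla_i\nabla_j.
\]
In this notation the standard evolution equations (see \cite{AW18} and \cite[\S2.2]{WYZ2}) are $\partial_td\mu_t=\psi H\,d\mu_t$ and
\begin{align}
\LL f&=a\psi(\bb-H),\label{evf}\\
\LL u_p&=(\psi-na)\cosh\rho_p+aHu_p,\label{evu}\\
\LL h_i^j&=Ka'\,\nabla_iy\nabla^jy-a\,b^{kp}b^{lq}\nabla_ih_{kl}\nabla^jh_{pq}+a(H+\bb)h_i^j\notag\\
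&\qquad-na(h_i^kh_k^j+\delta_i^j)-\psi(h_i^kh_k^j-\delta_i^j).\label{evh}
\end{align}
If $w$ is a smooth function on an open subset of $\HH$, with ambient Hessian $\bar\nabla^2w$, then $\nabla_i\nabla_jw=\bar\nabla^2_{ij}w-h_{ij}\partial_\nu w$. Therefore
\begin{align}
\LL w&\leq(\psi+na)\,\partial_\nu w\qquad\text{if $w$ is convex},\label{evw}\\
\LL\cosh\rho_p&=(\psi+na)u_p-a\bb\cosh\rho_p.\label{evc}
\end{align}

\begin{lem}\label{logb}
Along a smooth convex solution of \eqref{flow},
\[
\LL\log\bb\leq K(a')^-\,b^{ij}\nabla_iy\nabla_jy+na\bb-\psi\,\frac{|b|^2-n}{\bb}.
\]
\end{lem}
\begin{proof}
In an orthonormal frame which diagonalizes $h$, equation \eqref{evh} and the Codazzi equations give
\begin{align*}
\LL\bb&=-\sum_ib_i^2\,\LL h_i^i-2a\sum_{i,k,l}b_i^2b_kb_l(\nabla_kh_{il})^2\\
&=-Ka'\sum_ib_i^2(\nabla_iy)^2-a\sum_{i,k,l}b_i^2b_kb_l(\nabla_kh_{il})^2\\
&\qquad-a(H+\bb)\bb+na(n+|b|^2)-\psi(|b|^2-n).
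\end{align*}
We have $\LL\log\bb=\bb^{-1}\LL\bb+a\bb^{-2}\sum_kb_k(\nabla_k\bb)^2$. As in the Aubin--Yau estimate, the Cauchy--Schwarz inequality gives
\[
(\nabla_k\bb)^2=\Big(\sum_ib_i^2\nabla_kh_{ii}\Big)^2\leq\bb\sum_ib_i^3(\nabla_kh_{ii})^2.
\]
So the term containing $\nabla\bb$ is absorbed by the terms with $l=i$ in the triple sum. It remains to use $b_i\leq\bb$, $H\bb\geq n^2$ and $|b|^2\leq\bb^2$.
\end{proof}

\subsection{Quermassintegrals}
For a convex body $\Omega$ and $0\leq k\leq n-1$, the quermassintegral $\mathcal{A}_k(\Omega)$ is a fixed positive multiple of the invariant measure of the totally geodesic $(k+1)$-planes meeting $\Omega$. One sets $\mathcal{A}_{-1}(\Omega)=|\Omega|$. These functionals are invariant under isometries and monotone under inclusion. For smooth boundaries moving with any normal velocity $\chi$, we have (see \cite{Sol,ACW})
\begin{equation}\label{var}
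\frac{d}{dt}\mathcal{A}_{n-1}(\Omega_t)=n\int_{M_t}\chi K\,d\mu_t,\qquad \int_{M_t}K\,d\mu_t=|\mathbb{S}^n|+c_n\mathcal{A}_{n-2}(\Omega_t),
\end{equation}
with $c_n>0$. By Crofton's formula, the measure of the hyperplanes meeting a segment is proportional to its length. This gives the following inequality, also used in \cite{WZ}:
\begin{equation}\label{crofton}
\diam\Omega\leq C(n)\,\mathcal{A}_{n-1}(\Omega).
\end{equation}

\section{A priori estimates}\label{sec3}
In this section $M_t=\partial\Omega_t$, $t\in[0,T)$, is a smooth convex solution of \eqref{flow} with $|\Omega_0|\geq V$ and $\diam\Omega_0\leq D_0$. A constant is called \emph{uniform} if it depends only on $n,f,V,D_0$. In \S\ref{sec31} and \S\ref{sec32} we assume only $f'>0$.

We often use the fact that the maximum or minimum of a smooth family of functions over a compact set is locally Lipschitz in $t$. For almost every $t$, its derivative equals the time derivative at any extremal point.

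\subsection{$C^0$ estimates}\label{sec31}
As observed in \cite{WYZ2}, \eqref{var} implies
\begin{equation}\label{mono}
-\frac1n\frac{d}{dt}\mathcal{A}_{n-1}(\Omega_t)=\int_{M_t}K(f-\phi)\,d\mu_t=\int_{M_t}(K-\bar K)\big(f(K)-f(\bar K)\big)\,d\mu_t\geq0,
\end{equation}
where $\bar K$ is the average of $K$. By \eqref{crofton}, $\diam\Omega_t\leq D$ for a uniform $D$. So Lemma \ref{geom} applies to every $\Omega_t$ with uniform constants, and \eqref{var} gives
\begin{equation}\label{Kbar}
2k_0\leq\bar K\leq C
\end{equation}
with uniform $k_0,C>0$.

Adding a constant to $f$ does not change the flow, so for the rest of this section we assume $f(k_0)=0$. Then $(K-k_0)f\geq0$, and
\[
\int_{M_t}K(f-\phi)\,d\mu_t=\int_{M_t}(K-k_0)(f-\phi)\,d\mu_t\geq-\phi\,(\bar K-k_0)|M_t|.
\]
The left side is nonnegative, so it is at least $k_0|M_t|\phi^-$. Integrating \eqref{mono}, we get a uniform bound
\begin{equation}\label{phiL1}
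\int_0^T\phi^-\,dt\leq C.
\end{equation}

\begin{lem}\label{modulus}
For every $\varepsilon>0$ there is $\tau\in(0,1]$, depending only on $\varepsilon,n,f,V,D_0$, such that $d_{\mathcal H}(\Omega_s,\Omega_t)\leq\varepsilon$ whenever $|t-s|\leq\tau$.
\end{lem}
\begin{proof}
Let $\delta\leq\delta_0$, and choose $\tau\leq 1$ with $\tau\big(|f(\coth^n\delta)|+|f(\tanh^n\delta)|\big)<\delta$. We claim that
\begin{equation}\label{phiup}
\int_s^t\phi\leq\Lambda\delta\qquad\text{whenever }0\leq t-s\leq\tau.
\end{equation}
Suppose not. After moving $s$ to a minimum point of $\sigma\mapsto\int_0^\sigma\phi$ on $[s,t]$, we may also assume that $\int_s^\sigma\phi\geq0$ for $\sigma\in[s,t]$. Take $E$ from Lemma \ref{geom}(ii) for $\Omega_s$. For $p\in E$ let $d(\sigma)=\min_{M_\sigma}\rho_p$, so that $d(s)\geq2\delta$. As long as $d\geq\delta$, at a nearest point we have $\nu=\partial_{\rho_p}$ and $\kappa_i\leq\coth\delta$, and so $d'\geq\phi-f(\coth^n\delta)$. It follows that $d(\sigma)>\delta+\int_s^\sigma\phi\geq\delta$ on all of $[s,t]$. Hence
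\[
\Omega_t\supset N_{(\Lambda+1)\delta}(E)\supset N_\delta(\Omega_s),
\]
which contradicts $|\Omega_t|=|\Omega_s|$. This proves \eqref{phiup}.

Next fix a supporting hyperplane of $\Omega_s$, and let $e(\sigma)$ be the maximum over $M_\sigma$ of the outward signed distance to it. Then $e(s)=0$. When $e\geq\delta$, comparison with an equidistant hypersurface gives $\kappa_i\geq\tanh\delta$ at a maximum point, so $e'\leq\phi-f(\tanh^n\delta)$. Integrating from the last time at which $e=\delta$ and using \eqref{phiup}, we find $e(t)\leq(\Lambda+2)\delta$ for $0\leq t-s\leq\tau$. As the hyperplane is arbitrary, $\Omega_t\subset N_{(\Lambda+2)\delta}(\Omega_s)$.

This inclusion implies $d_{\mathcal H}(\Omega_s,\Omega_t)\leq\varepsilon$ once $\delta$ is small in terms of $\varepsilon,n,V,D$. Otherwise, after applying isometries, Blaschke's theorem would produce two distinct nested convex bodies of equal volume.
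\end{proof}

\subsection{Two-sided bound of the speed}\label{sec32}

\begin{prop}\label{speed}
There is a uniform constant $C$ such that $|f(K)|\leq C(1+1/t)$ on $M_t$ for all $t\in(0,T)$.
\end{prop}
\begin{proof}
\textbf{Step 1: the denominators.} Put
\[
c_0=\tfrac13\sinh r,\qquad \gamma=\frac{1}{2\cosh D},\qquad A=(\Lambda+2)(1+\cosh D).
\]
Let $\delta>0$ be a uniform constant, small enough for the inequalities in this step and with $\sinh\delta\leq1$. Take $\tau$ from Lemma \ref{modulus} with $\varepsilon=\delta^2$. Fix $t_0\in[0,T)$ and let $I=[t_0,t_0+\tau]\cap[0,T)$. Choose $o$ and $E$ as in Lemma \ref{geom} for $\Omega_{t_0}$, and write $\rho=\rho_o$, $u=u_o$. By \eqref{cancel} and \eqref{ulow}, for $t\in I$ we have
\begin{equation}\label{incl}
B_r(o)\subset\Omega_t\subset B_D(o),\qquad \sinh r\leq u\leq\sinh D,\qquad N_\delta(E)\subset\Omega_t\subset N_{(\Lambda+1)\delta}(E).
\end{equation}

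Let $w=d(\cdot,E)$. If $x\in M_t$ and $p$ is its nearest point in $E$, then
\begin{equation}\label{near}
\sinh\delta\leq u_p(x)=\sinh w\;\partial_\nu w\leq\sinh w\leq(\Lambda+2)\sinh\delta.
\end{equation}
In particular $\partial_\nu w\geq1/(\Lambda+2)$. We require $A(\Lambda+1)\delta\leq c_0$. Then the function
\[
\eta=u-c_0-Aw
\]
satisfies, on $M_t$ for $t\in I$,
\begin{equation}\label{eta}
c_0\leq\eta\leq u-c_0,\qquad A\,\partial_\nu w-\cosh\rho\geq1.
\end{equation}

Next consider the compact set $S=\{p:B_\delta(p)\subset\Omega_t\text{ for all }t\in I\}$, which contains $E$. For $p\in S$ put
\[
v_p=\frac{u_p}{\sinh\delta}\geq1,\qquad \xi_p=v_p-\gamma\cosh\rho\geq\frac12.
\]
By \eqref{near}, $\min_{p\in S}v_p\leq\Lambda+2$ on $M_t$. If $x\in M_t$ lies on a ball $B_{\delta+\delta^2}(p)\subset\Omega_t$, then $p\in S$ by \eqref{cancel}, and $v_p(x)=\sinh(\delta+\delta^2)/\sinh\delta=1+O(\delta)$. By Lemma \ref{geom}(iii), such points fill all but a fraction $O(\delta)$ of $M_t$. So for small $\delta$ the average of $\min_pv_p$ is at most $1+\gamma/2$, and
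\begin{equation}\label{xiavg}
\frac1{|M_t|}\int_{M_t}\min_{p\in S}\xi_p\,d\mu_t\leq1-\frac\gamma2.
\end{equation}
From now on $\delta$ is fixed. In particular $\eta$ and $\xi_p$ have uniform upper bounds.

\medskip
\textbf{Step 2: the global term.} For $t\in I$ define
\[
W_1=\max_{M_t}\frac f\eta,\qquad W_2=\max_{p\in S}\max_{M_t}\frac{-f}{\xi_p},\qquad W=\max\Big\{W_1,\frac{2}{c_0}W_2\Big\}.
\]
Then $W>0$ by \eqref{Kbar}, and $|f|\leq CW$. Averaging $-f\leq W_2^+\min_p\xi_p$ and using \eqref{xiavg} gives
\begin{equation}\label{philow}
-\phi\leq\Big(1-\frac\gamma2\Big)W_2^+\leq\frac{c_0}{2}W.
\end{equation}
For $k\geq k_0$, the set $\{K>k\}$ fills at most a fraction $\bar K/k$ of $M_t$, so $\phi\leq f(k)+CW/k$. Choosing $k$ large, we find a uniform $W_0$ such that
\begin{equation}\label{phihigh}
\phi\leq\frac{\gamma c_0}{2}W\qquad\text{whenever }W\geq W_0.
\end{equation}

\medskip
\textbf{Step 3: the differential inequality.} We show that, after increasing $W_0$, there are uniform $c,C>0$ with
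\begin{equation}\label{ode}
W'\leq-cW^2+C\phi^-W
\end{equation}
for almost every $t\in I$ at which $W\geq W_0$.

Suppose first that $W=W_1$. At a point where $W_1$ is attained, $f-W\eta$ has a spatial maximum equal to zero. By \eqref{evf}, \eqref{evu} and \eqref{evw}, at this point
\begin{align*}
\eta\,\partial_t\frac f\eta&\leq\LL f-W\LL\eta\\
&\leq a\psi\bb-aH(\psi+Wu)+naW(\cosh\rho+A\partial_\nu w)+W\psi\,(A\partial_\nu w-\cosh\rho).
\end{align*}
Here $\psi=\phi-W\eta$, and $|\phi|\leq c_0W/2$ by Step 2. So \eqref{eta} gives $\psi\leq-c_0W/2$ and $\psi+Wu\geq c_0W/2$. Therefore
\[
\eta\,\partial_t\frac f\eta\leq aW\Big(C-\frac{c_0}2H\Big)-\frac{c_0}2W^2.
\]
Since $f(K)\geq c_0W_0$ and $f$ is increasing, $H\geq nK^{1/n}$ is as large as we wish if $W_0$ is large. The first term is then negative, and \eqref{ode} follows.

Suppose next that $W=2W_2/c_0$, and consider a pair $(p,x)$ at which $W_2$ is attained. Put $m=\cosh\rho_p/\sinh\delta-\gamma u$, so that $1/2\leq m\leq C$. By \eqref{evf}, \eqref{evu} and \eqref{evc}, at $x$ we have
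\begin{align*}
\xi_p\,\partial_t\frac{-f}{\xi_p}&\leq-\LL f-W_2\LL\xi_p\\
&=aH(\psi-W_2v_p)-a\bb\,(\psi+\gamma W_2\cosh\rho)+naW_2(m+2\gamma u)-mW_2\psi.
\end{align*}
Now $\psi=\phi+W_2\xi_p$. Hence \eqref{phihigh} and \eqref{philow} give
\[
\psi-W_2v_p=\phi-\gamma W_2\cosh\rho\leq0,\qquad \psi+\gamma W_2\cosh\rho=\phi+W_2v_p\geq\frac\gamma2W_2.
\]
Therefore
\[
\xi_p\,\partial_t\frac{-f}{\xi_p}\leq aW_2\Big(C-\frac\gamma2\bb\Big)-\frac14W_2^2+C\phi^-W_2.
\]
Since $f(K)\leq-c_0W_0/4$, the quantity $\bb\geq nK^{-1/n}$ is as large as we wish if $W_0$ is large. This proves \eqref{ode} in the second case.

Finally, let $\widetilde W=W\exp\big(-C\int_{t_0}^t\phi^-\big)$. By \eqref{ode}, $\widetilde W'\leq-c\widetilde W^2$ whenever $\widetilde W\geq W_0$. Hence $\widetilde W\leq\max\{W_0,1/(c(t-t_0))\}$ on $I$. By \eqref{phiL1}, $W\leq C\widetilde W$. Given $t$, we conclude by taking $t_0=\max\{0,t-\tau\}$.
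\end{proof}

\subsection{Bounds of the principal curvatures}

\begin{prop}\label{curv}
Let Assumption \ref{ass} hold, let $t_1>0$, and suppose that $K\leq K_1$ for $t\in[t_1,T)$. Then $C^{-1}\leq\kappa_i\leq C$ for $t\in[3t_1,T)$, where $C$ depends only on $n,f,V,D_0,t_1,K_1$.
\end{prop}
\begin{proof}
Constants in this proof may depend on the listed quantities. By Proposition \ref{speed}, $|\psi|\leq C$ for $t\geq t_1$. Define a convex $C^2$ function $\zeta$ on the range of $f$ by
\[
\zeta(f(1))=0,\qquad \zeta'(f(x))=\int_1^x\frac{(a'(s))^-}{a(s)^2}\,ds.
\]
Then $a^3\zeta''(f)=K(a')^-$. Since $\nabla f=a\nabla y$, equation \eqref{evf} gives
\begin{equation}\label{evz}
\LL\zeta(f)=\zeta'(f)\,a\psi(\bb-H)-K(a')^-\,b^{ij}\nabla_iy\nabla_jy.
\end{equation}

\textbf{Step 1.} We claim that there are $k_1,\beta,C>0$ such that, for $t\in[2t_1,T)$,
\begin{equation}\label{claim}
\psi\geq\beta\ \text{ wherever }K\leq k_1,\qquad\text{and}\qquad|\zeta(f)|+|\zeta'(f)|\leq C.
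\end{equation}
If $f(0+)=-\infty$, Proposition \ref{speed} confines $K$ to a compact subinterval of $(0,\infty)$. The second assertion follows, and the first is vacuous for small $k_1$.

Suppose that $f(0+)$ is finite. It is negative, since $f(k_0)=0$. By \eqref{Kbar} and $K\leq K_1$, the set $\{K\geq k_0\}$ fills at least a fraction $k_0/K_1$ of $M_t$. Thus, for $t\geq t_1$,
\[
\phi\geq f(0+)+2\beta,\qquad\text{where }\ \beta=\frac{k_0|f(0+)|}{2K_1}.
\]
Choosing $k_1\leq1/2$ with $f(k_1)\leq f(0+)+\beta$ gives the first assertion, already for $t\geq t_1$.

If item \eqref{a3} of Assumption \ref{ass} holds, then $\zeta'$ is bounded on the bounded interval $(f(0+),f(K_1)]$, and so is $\zeta$. Otherwise $n\leq2$, and then $H=K^{3-n}\bb$. At a spatial minimum of $K$ with $K\leq k_1$, equation \eqref{evf} yields
\[
\partial_t\log K\geq\psi(\bb-H)\geq\frac\beta2\bb\geq\frac{n\beta}2K^{-1/n}.
\]
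Hence $K\geq\min\{k_1,(\beta t_1/2)^n\}$ for $t\geq2t_1$. This completes the proof of \eqref{claim}.

\medskip
\textbf{Step 2.} Let $t_0\geq2t_1$, and take $\tau,I,\rho,u$ as in \eqref{incl}. For a constant $N>0$ consider
\[
Q=\log\bb+\zeta(f)+N(\cosh\rho-u)+\log(t-t_0),\qquad t\in I,\ t>t_0.
\]
With $c_1=\min\{1,\sinh r\}$, equations \eqref{evu} and \eqref{evc} give
\begin{equation}\label{aux}
\LL(\cosh\rho-u)\leq C(1+a)-c_1a(\bb+H).
\end{equation}
At points where $\bb\geq2n$ we have $\bb/(2n)\leq(|b|^2-n)/\bb\leq\bb$, and consequently
\begin{equation}\label{good}
-\psi\,\frac{|b|^2-n}{\bb}\leq-\frac{\beta}{2n}\bb+Ca\bb.
\end{equation}
Indeed, if $K\leq k_1$ this follows from \eqref{claim}. If $k_1\leq K\leq K_1$, it holds because $\psi$ is bounded and $a$ has a positive lower bound.

The gradient terms in Lemma \ref{logb} and \eqref{evz} cancel. Using \eqref{claim}--\eqref{good}, we find that where $\bb\geq2n$,
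\[
\LL Q\leq(C-c_1N)\,a(\bb+H)-\frac\beta{2n}\bb+CN(1+a)+\frac1{t-t_0},
\]
with $C$ independent of $N$. Take $N=(C+1)/c_1$. For $t'\in I$ with $t'>t_0$, the function $Q$ attains its maximum over $M^n\times(t_0,t']$, and $\LL Q\geq0$ at a maximum point. There, either $\bb<2n$ or
\[
\Big(a+\frac\beta{2n}\Big)\bb\leq CN(1+a)+\frac1{t-t_0}.
\]
In both cases $(t-t_0)\bb\leq C$ at that point. The other terms of $Q$ are bounded, so $(t-t_0)\bb\leq C$ throughout $I$.

Given $t\geq3t_1$, take $t_0=t-\min\{\tau,t_1\}$ to get $\bb\leq C$. The proposition follows from $\bb^{-1}\leq\kappa_i\leq K\bb^{n-1}$.
\end{proof}

\section{Long time existence}\label{sec4}
The equation need not be concave in the second derivatives. We therefore estimate the speed first and then argue on each time slice, in the spirit of \cite{CS}.

\begin{lem}\label{higher}
Under the hypotheses of Proposition \ref{curv}, $|\nabla^kh|\leq C_k$ for $t\in[4t_1,T)$ and all $k\geq0$, where $C_k$ depends only on $k$ and the quantities listed there. If $[0,T)$ is the maximal interval of existence and $4t_1<T$, then $T=\infty$.
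\end{lem}
\begin{proof}
On an interval $I\subset[3t_1,T)$ as in \eqref{incl}, write $M_t$ as the radial graph of a function $\rho(\cdot,t)$ on $\mathbb{S}^n$. Then
\begin{equation}\label{graph}
\partial_t\rho=\big(\phi(t)-f(K)\big)\frac{\sinh\rho}{u}.
\end{equation}
By \eqref{incl} and Proposition \ref{curv}, $\|\rho\|_{C^2(\mathbb{S}^n)}$ and $|\partial_t\rho|$ are bounded, and \eqref{graph} is uniformly parabolic. In these coordinates \eqref{evf} is a uniformly parabolic linear equation for $f$, with bounded coefficients and bounded right-hand side. The Krylov--Safonov estimate \cite{Lie} bounds a space-time H\"older norm of $f$, and hence of $K$, away from the initial time of $I$.

For fixed $t$, the hypersurface $M_t$ is covered in the Klein model by graphs, of uniform size, of functions $\varphi$ with $C^{-1}\leq D^2\varphi\leq C$ and with $\det D^2\varphi$ bounded in some $C^\alpha$. Caffarelli's interior estimate for the Monge--Amp\`ere equation \cite{Caf} bounds such functions in $C^{2,\alpha}$. Thus $\rho(\cdot,t)$ is bounded in $C^{2,\alpha}$. Interpolation with the bound for $\partial_t\rho$ gives
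\[
\|\rho(\cdot,t)-\rho(\cdot,s)\|_{C^2}\leq C|t-s|^{\alpha/(2+\alpha)}.
\]
So $\phi$, and the coefficients of the equations obtained by differentiating \eqref{graph} once in space, are H\"older continuous. Schauder estimates \cite{Lie} now bound all spatial derivatives of $\rho$ inductively, and \eqref{graph} bounds the time derivatives.

These estimates use only earlier times, so they hold up to $T$. If $T<\infty$, then $M_t$ converges smoothly to a convex hypersurface as $t\to T$, and the solution extends past $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the convergence]
Suppose first that $M_0$ is smooth and convex. Since $f(\infty)=\infty$, Proposition \ref{speed} gives, for every $t_1>0$, a bound $K\leq K_1$ on $[t_1,T)$ with $K_1=K_1(n,f,V,D_0,t_1)$. Lemma \ref{higher} with $t_1<T/4$ shows that $T=\infty$. This proves (ii), and Proposition \ref{curv} proves (i) in this case.

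For a general convex body $\Omega_0$, choose bodies $\Omega_0^j\to\Omega_0$ with smooth convex boundaries. The constants $V$ and $D_0$ can be taken independent of $j$. By Lemma \ref{modulus}, the solutions $t\mapsto\Omega_t^j$ are equicontinuous on $[0,\infty)$. By the theorems of Blaschke and Arzel\`a--Ascoli, a subsequence converges locally uniformly to a Hausdorff continuous family $\Omega_t$ which starts at $\Omega_0$ and has volume $|\Omega_0|$.

Near any positive time, the bodies $\Omega_t^j$ with $j$ large contain a common ball. By Lemma \ref{higher}, their radial functions about its centre converge smoothly in space and time. The limit solves \eqref{graph}, hence \eqref{flow} after a tangential reparametrization, and it inherits the bounds in (i).
\end{proof}

\section{Smooth convergence}\label{sec5}
We now finish the proof of Theorem \ref{main}. For $t\geq1$, the principal curvatures lie in a compact subset of $(0,\infty)$ and all derivatives of $h$ are bounded. The quantity in \eqref{mono} is therefore Lipschitz in $t$. It is also nonnegative and integrable, so it tends to zero.

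Given $t_i\to\infty$, we can move the $M_{t_i}$ by isometries so that a subsequence converges smoothly to a closed convex hypersurface. By \eqref{mono}, the limit has constant Gauss curvature. A closed embedded hypersurface of $\HH$ with constant Gauss curvature is a geodesic sphere \cite{MR}. Its radius $R$ is determined by $|\Omega_0|$. Hence, up to time-dependent isometries, $M_t$ converges smoothly to a sphere $S_R$. We use these isometries and radial projection to regard $\psi(\cdot,t)$ as a function on $S_R$.

By \eqref{evf}, $\partial_t\psi=\phi'+ab^{ij}\nabla_i\nabla_j\psi+a(H-\bb)\psi$. Since $\int_{M_t}\psi\,d\mu_t=0$,
\[
\frac{d}{dt}\int_{M_t}\psi^2d\mu_t=\int_{M_t}\Big(2a\psi\,b^{ij}\nabla_i\nabla_j\psi+2a(H-\bb)\psi^2+H\psi^3\Big)d\mu_t.
\]
Put $a_*=a(\coth^nR)\tanh R>0$. As $t\to\infty$, we have $ab^{ij}-a_*g^{ij}\to0$ in $C^1$, $a(H-\bb)\to na_*/\sinh^2R$, and $\psi\to0$. Integration by parts gives
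\begin{equation}\label{energy}
\frac{d}{dt}\int_{M_t}\psi^2d\mu_t=-2a_*\int_{S_R}\Big(|\nabla\psi|^2-\frac{n}{\sinh^2R}\psi^2\Big)+o(1)\|\psi\|_{H^1}^2.
\end{equation}

The first three distinct eigenvalues of $-\Delta$ on $S_R$ are $0$, $n/\sinh^2R$ and $2(n+1)/\sinh^2R$. We claim that the components of $\psi$ in the first two eigenspaces are $o(1)\|\psi\|_{L^2}$. For the constants, this follows from $\int_{M_t}\psi\,d\mu_t=0$. For the next eigenspace, let $Z$ be a Killing field. The isometry invariance of the volume and of $\mathcal{A}_{n-1}$, together with \eqref{var}, gives
\[
\int_{M_t}\langle Z,\nu\rangle\,d\mu_t=\int_{M_t}K\langle Z,\nu\rangle\,d\mu_t=0.
\]
So $K-f^{-1}(\phi)$ is orthogonal to $\langle Z,\nu\rangle$. By the mean value theorem,
\[
K-f^{-1}(\phi)=-\big(f'(\coth^nR)^{-1}+o(1)\big)\psi
\]
uniformly on $M_t$. The normal components of Killing fields on $S_R$ are exactly the first spherical harmonics, so the claim follows.

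For large $t$, the right side of \eqref{energy} is therefore at most $-c\int_{M_t}\psi^2d\mu_t$ with $c>0$. Thus $\psi$ decays exponentially in $L^2$, and by interpolation in every $C^k$. Since $|\partial_tX|=|\psi|$, the hypersurfaces $M_t$ themselves converge in the Hausdorff distance, necessarily to a sphere of radius $R$. Writing $M_t$ as a radial graph about its centre and integrating \eqref{graph} from $t$ to $\infty$, we see that $\rho-R$ decays exponentially in every $C^k$. This completes the proof of Theorem \ref{main}.\qed

\section{Singularities for speeds bounded above}\label{sec6}
The idea is that, near a sharp vertex, supporting hyperplanes in different directions all move inward at almost the same speed. This is incompatible with convexity.

\begin{proof}[Proof of Theorem \ref{sharp}]
Here we normalize $f$ by $f(\infty)=0$, so that $f<0$. In the Klein model with origin $o$, consider the cone
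\[
\Omega^*=\big\{Y=(Y_1,Y')\in\mathbb{R}\times\mathbb{R}^n:\ 2|Y'|\leq-Y_1\leq\tfrac12\big\}.
\]
Choose bodies $\Omega_0^j\to\Omega^*$ with smooth convex boundaries. Suppose, for a contradiction, that all the corresponding solutions $\Omega_t^j$ exist on $[0,\tau]$. We are free to decrease $\tau$.

By \eqref{Kbar}, $K\leq2\bar K\leq C$ on at least half of $\partial\Omega^j_t$. So the global terms satisfy $\phi_j\leq-\beta$, with $\beta>0$ independent of $j$ and $t$. Put $\lambda_j(t)=-\int_0^t\phi_j\geq\beta t$.

For a unit vector $z$, the signed distance $d_z$ to the hyperplane $z^\perp$ is given by
\[
\sinh d_z(Y)=\frac{Y\cdot z}{\sqrt{1-|Y|^2}}.
\]
Let $s_j(z,t)=\max_{\Omega_t^j}d_z$, $z_0=e_1$ and $z_\pm=(e_1\pm e_2)/\sqrt2$. Since $\sqrt2z_0=z_++z_-$,
\begin{equation}\label{sublin}
\sqrt2\sinh s_j(z_0,t)\leq\sinh s_j(z_+,t)+\sinh s_j(z_-,t).
\end{equation}
At a maximum point of $d_{z_0}$, the normal is the gradient of $d_{z_0}$ and $\psi>\phi_j$. Hence
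\begin{equation}\label{lower}
s_j(z_0,t)\geq-\lambda_j(t)-o(1),
\end{equation}
where $o(1)$ now refers to $j\to\infty$ and is uniform in $t$.

Let $z=z_\pm$. Choose $\sigma>0$ with $f(\coth^n2\sigma)\geq-\beta/10$, and put $p=\exp_o(-\sigma z)$. On $\Omega^*$ we have $Y\cdot z\leq-c|Y|$ for some $c>0$, while $\rho_p(Y)=\sigma+Y\cdot z+O(|Y|^2)$. So there is a ball $U=B_{\sigma'}(o)$, with $\sigma'<\sigma$, such that $o$ is the only maximum point of $\rho_p$ on $\Omega^*\cap U$. It is also the only maximum point of $d_z$ on $\Omega^*$. By Lemma \ref{modulus}, we can decrease $\tau$ so that $\beta\tau\leq1$ and so that, for large $j$ and all $t\leq\tau$, both
\[
m_j(t):=\max_{\Omega_t^j\cap U}\rho_p\qquad\text{and}\qquad s_j(z,t)
\]
are attained only in the interior of $U$.

A point at which $m_j$ is attained lies on $\partial\Omega_t^j$, and there $\nu=\partial_{\rho_p}$ and $\kappa_i\geq\coth\rho_p\geq\coth2\sigma$. Therefore $m_j'\leq\phi_j+\beta/10\leq\frac9{10}\phi_j$ almost everywhere. Also $m_j(0)=\sigma+o(1)$, and $d_z\leq\rho_p-\sigma$ because $d_z$ is $1$-Lipschitz and $d_z(p)=-\sigma$. It follows that
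\begin{equation}\label{upper}
s_j(z_\pm,t)\leq-\tfrac9{10}\lambda_j(t)+o(1).
\end{equation}

Put $\lambda=\beta\tau\in(0,1]$, and choose $t_j\leq\tau$ with $\lambda_j(t_j)=\lambda$. Inserting \eqref{lower} and \eqref{upper} into \eqref{sublin} at time $t_j$ and letting $j\to\infty$, we obtain
\[
1.8\,\lambda\leq2\sinh(0.9\,\lambda)\leq\sqrt2\sinh\lambda\leq\sqrt2\sinh(1)\,\lambda<1.7\,\lambda.
\]
This contradiction shows that one of the solutions has maximal time $T\leq\tau$. If Assumption \ref{ass} holds, Lemma \ref{higher} shows that its Gauss curvature is unbounded.
\end{proof}

\end{document}
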